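\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ardila, Rinc\'on, and Williams that positroids are exactly the direct sums of connected positroids along non-crossing partitions. The proof works directly from the definition of a positroid. Both directions follow from the sign of a minor of a block matrix, together with one observation about parity.
\end{abstract}

\title{Positroids, parity, and non-crossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

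\section{Introduction}
\label{sec:intro}

A real matrix of full row rank with no negative maximal minor defines a matroid on its ordered set of columns, called a \emph{positroid}. These matroids index the cells of Postnikov's decomposition of the totally nonnegative Grassmannian \cite{Pos}. Ardila, Rinc\'on, and Williams \cite[Theorem 7.6]{ARW16} showed that the connected components of a positroid never cross, and that any connected positroids placed on the blocks of a non-crossing partition add up to a positroid. Their enumeration of connected positroids rests on this result.

In Theorem \ref{th:main} we reprove both statements using only linear algebra. The idea is that interleaving the columns of two matrices introduces a sign into each maximal minor. For these signs to be compatible with positivity, certain sets must meet all bases in the same parity. Such a set cannot split a connected component, and two applications of this fact rule out crossings.

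The first statement has been approached in several ways. There are two proofs in \cite{ARW16}. One uses Postnikov's realization of positroids by plabic graphs. The other uses the inequalities of positroid polytopes, which depend on Oh's theorem \cite{Oh}. Both reduce to two components by showing first that positroids are closed under duality, contraction, and hence restriction. Ford \cite[Lemma 4.9]{Ford} found the statement independently, working with rank conditions on cyclic intervals, and it also appears in \cite{OPS}.

Two other arguments compare signs of minors, and are the closest to ours. The first statement can be deduced from da Silva's theorem that a circuit and a disjoint cocircuit of a positroid do not cross \cite{daS}, \cite[Theorem 5.2]{ARW17}. Alternatively, as in the proof of \cite[Theorem 3.9]{LPW}, crossing components produce a square of four bases, which one can exclude with the three-term Pl\"ucker relation. These routes need the theorem that any two elements of a connected matroid lie in a common circuit, or its equivalent for basis exchanges. Our proof needs neither that theorem nor the Pl\"ucker relations, and it treats any number of components at once.

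For the second statement, whose proof in \cite{ARW16} is already elementary, we keep the same induction but replace the cyclic shift of the ground set by a change of column signs. The determinant formula we use is classical. It appears in recent work on disconnected positroids, where the non-crossing property is taken as known \cite{Wu}; see also \cite[Section 4]{Pre}. Here we use it to prove that property.

Section \ref{sec:matroids} contains the parity lemma, and Section \ref{sec:positroids} the determinant formula. We combine them in Section \ref{sec:nc}.

\section{Matroids}
\label{sec:matroids}

We only need matroids of real matrices; see \cite{Oxl} for the general theory. All our matrices have full row rank, and their columns are indexed by a finite totally ordered set. We allow a matrix with no rows, whose only maximal minor is $1$.

\begin{definition}
Let $A$ be a matrix with $d$ rows and column set $E$. The \emph{bases} of the matroid $M=M(A)$ are the subsets of $E$ whose columns form a basis of $\R^d$. For $S\subseteq E$, the \emph{restriction} $M|S$ is the matroid of the columns in $S$, regarded as vectors in their span.
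\end{definition}

\begin{definition}
If $M$ and $N$ have disjoint ground sets, the bases of their \emph{direct sum} $M\oplus N$ are the sets $I\cup J$, where $I$ is a basis of $M$ and $J$ is a basis of $N$. A matroid is \emph{connected} if in each of its decompositions as $M\oplus N$ one summand has empty ground set. Every matroid is uniquely a direct sum of nonempty connected matroids. We call these, and also their ground sets, its \emph{components}.
\end{definition}

Thus, for $M=M(A)$ and $E=S\sqcup T$, we have $M=M|S\oplus M|T$ exactly when the columns in $S$ and the columns in $T$ span complementary subspaces of $\R^d$.

The proof of the next lemma is the standard way of detecting components from a single basis; compare \cite{Kro}.

\begin{lemma}\label{lem:parity}
Let $M=M(A)$ have ground set $E$, and let $X\subseteq E$. If $|B\cap X|$ has the same parity for all bases $B$, then each component of $M$ is contained in $X$ or disjoint from $X$.
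\end{lemma}

\begin{proof}
Fix a basis $B$ and expand every column in terms of it. If $b\in B$ has a nonzero coefficient in column $e$, then $(B-\{b\})\cup\{e\}$ is a basis, so by hypothesis $b$ and $e$ are both in $X$ or both outside $X$. Hence the columns in $X$ lie in the span of $B\cap X$, and the others lie in the span of $B-X$. These spans are complementary, so every component $C$ satisfies $M|C=M|(C\cap X)\oplus M|(C-X)$. Since $M|C$ is connected, $C\cap X$ or $C-X$ is empty.
\end{proof}

\section{Positroids}
\label{sec:positroids}

We write $\Delta_B(A)$ for the maximal minor of $A$ on the columns $B$, taken in increasing order.

\begin{definition}
A matrix $A$ is \emph{totally nonnegative} if $\Delta_B(A)\geq 0$ for all $B$. In this case $M(A)$ is a \emph{positroid}.
\end{definition}

Since we may negate a row, $M(A)$ is a positroid as soon as the nonzero maximal minors of $A$ all have the same sign. Invertible row operations preserve this weaker condition, because they multiply all maximal minors by one nonzero scalar.

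Let $E=S\sqcup T$, and let $P$ and $Q$ be matrices with column sets $S$ and $T$. We write $P\oplus Q$ for the block matrix $\left(\begin{smallmatrix}P&0\\0&Q\end{smallmatrix}\right)$ with its columns rearranged into the order of $E$. Its matroid is $M(P)\oplus M(Q)$. For $J\subseteq T$ and $s\in S$, put
\[
n_J(s)=|\{u\in J \mid u<s\}|.
\]
If $I$ is a basis of $M(P)$ and $J$ is a basis of $M(Q)$, then
\begin{equation}\label{eq:sign}
\Delta_{I\cup J}(P\oplus Q)=(-1)^{\sum_{s\in I}n_J(s)}\,\Delta_I(P)\,\Delta_J(Q).
\end{equation}
Indeed, this minor becomes block diagonal when we move the columns of $I$ to the front, and in doing so column $s$ passes $n_J(s)$ columns of $J$.

\section{Connected positroids and non-crossing partitions}
\label{sec:nc}

\begin{definition}
A partition of a totally ordered set is \emph{non-crossing} if there are no elements $a<b<c<d$ with $a,c$ in one block and $b,d$ in a different block.
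\end{definition}

Rotating $a,b,c,d$ only swaps the two blocks, so this agrees with the definition in terms of cyclic order used in \cite{ARW16}.

\begin{theorem}[{\cite[Theorem 7.6 and Lemma 7.3]{ARW16}}]\label{th:main}
Let $E$ be a finite totally ordered set, and give its subsets the induced order.
\begin{enumerate}
\item[(a)] The components of a positroid on $E$ form a non-crossing partition of $E$, and each of them is a positroid.
\item[(b)] If $\{S_1,\dots,S_t\}$ is a non-crossing partition of $E$ and $M_i$ is a positroid on $S_i$ for each $i$, then $M_1\oplus\dots\oplus M_t$ is a positroid on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M=M(A)$ with $A$ totally nonnegative, let $S$ be a component, and let $T=E-S$. The columns in $S$ and in $T$ span complementary subspaces, so row operations bring $A$ to the form $P\oplus Q$. The nonzero maximal minors of $P\oplus Q$ all have the same sign.

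Take any two bases $J,J'$ of $M|T$, and put $w(s)=n_J(s)+n_{J'}(s)$. For every basis $I$ of $M|S$, formula \eqref{eq:sign} gives
\[
0<\Delta_{I\cup J}(P\oplus Q)\,\Delta_{I\cup J'}(P\oplus Q)
=(-1)^{\sum_{s\in I}w(s)}\,\Delta_I(P)^2\,\Delta_J(Q)\,\Delta_{J'}(Q).
\]
So the parity of $\sum_{s\in I}w(s)$ does not depend on $I$. Applying Lemma \ref{lem:parity} to the connected matroid $M|S$ and the set $\{s\in S\mid w(s)\text{ is odd}\}$, we find that $w$ has constant parity on $S$.

Now let $a<c$ be in $S$, and let $X=\{u\in T\mid a<u<c\}$. Then
\[
|J\cap X|+|J'\cap X|=w(c)-w(a)
\]
is even. Since $J$ and $J'$ were arbitrary, Lemma \ref{lem:parity} applies to $M|T$ and $X$. Thus every other component of $M$ lies entirely between $a$ and $c$, or has no element between them. This is the non-crossing property.

To see that $M|S$ is a positroid, fix $J$ and multiply each column $s$ of $P$ by $(-1)^{n_J(s)}$. By \eqref{eq:sign}, the nonzero maximal minors become $\Delta_{I\cup J}(P\oplus Q)/\Delta_J(Q)$, and these all have the same sign.

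(b) We induct on $t$, the case $t\leq 1$ being trivial. Number the blocks so that $S_t$ has the largest minimum, say $m$. Then $S_t$ is an interval of $E$: if $m<u<\max S_t$ with $u\in S_j$ and $j\neq t$, then $\min S_j<m<u<\max S_t$ is a crossing.

Write $M_t=M(P)$ and, by induction, $M_1\oplus\dots\oplus M_{t-1}=M(Q)$, with $P$ and $Q$ totally nonnegative. Let $r$ be the number of rows of $P$. Since $S_t$ is an interval, the sign in \eqref{eq:sign} is $(-1)^{r\,n_J(m)}$. Form $Q'$ from $Q$ by multiplying every column $u<m$ by $(-1)^r$. This preserves the matroid and multiplies $\Delta_J(Q)$ by the same sign. So the nonzero maximal minors of $P\oplus Q'$ are the products $\Delta_I(P)\Delta_J(Q)>0$, and $P\oplus Q'$ represents $M_1\oplus\dots\oplus M_t$.
\end{proof}

\begin{example}
Let $E=\{1,2,3,4\}$ and $P=Q=(1\;\;1)$. For the blocks $S=\{2,3\}$ and $T=\{1,4\}$, the proof of (b) produces the totally nonnegative matrix
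\[
P\oplus Q'=\begin{pmatrix}0&1&1&0\\-1&0&0&1\end{pmatrix}.
\]
For the crossing blocks $S=\{1,3\}$ and $T=\{2,4\}$, the bases $J=\{2\}$ and $J'=\{4\}$ give $w(1)=0$ and $w(3)=1$. The parity of $w$ is not constant on $S$, so this direct sum is not a positroid.
\end{example}

We close with the form of the theorem used for enumeration in \cite[Section 10]{ARW16}.

\begin{corollary}
Taking components is a bijection from the positroids on $\{1,\dots,n\}$ to the non-crossing partitions of $\{1,\dots,n\}$ equipped with a connected positroid on each block.
\end{corollary}

\begin{proof}
The map is well defined by Theorem \ref{th:main}(a). By Theorem \ref{th:main}(b) and the uniqueness of components, taking the direct sum is its inverse.
\end{proof}

\end{document}
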